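# Fine-tuning neural network quantum states with a single parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural-network quantum state optimized near a phase transition can be adapted to other couplings by retraining its output layer. The evidence for this is numerical, and it involves $10^4$–$10^5$ retrained parameters. We prove that one parameter suffices if a simple term is added to the pretraining loss. For the transverse-field Ising model in any dimension, the total energy error after fine-tuning, averaged over the couplings, is at most twice the pretraining error plus a constant independent of the number $N$ of spins. With $m$ frozen outputs the constant becomes $O(1/m)$. The latter bound also holds for frustrated Heisenberg models with extensive susceptibility. For an arbitrary local Hamiltonian the additional error is $O(\log N)$, which is optimal for reweighting a single state. No assumption is made on gaps, sign structures or the nature of the transitions. We also show that ordinary pretraining admits no such guarantee, even at the critical point.

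## I. INTRODUCTION

Much of modern machine learning relies on training a large network once and then adapting a small part of it to each new task. A phase diagram is a natural setting for this strategy, since each value of a coupling defines a new ground-state problem.

For neural-network quantum states (NQSs) [1], the strategy was introduced by Rende, Goldt, Becca and Viteritti [2]. They optimized a Transformer near a transition, froze it, and retrained its output layer at other couplings. This reproduced the order parameters of Ising and $J_1$-$J_2$ models on up to 100 sites, with relative energy errors of order $10^{-3}$ on the $J_1$-$J_2$ chain.

Other approaches give the couplings to the network as inputs [3,4]. A recent model of this kind is fine-tuned on about $5\times10^6$ parameters [5]. Rigorous guarantees exist for predicting observables within a gapped phase [6], and for predicting amplitudes from labelled examples of the target state [7]. Eigenvector continuation combines frozen states linearly and converges exponentially at fixed size [8], but it deteriorates as the system grows [9]. To our knowledge, no earlier result bounds the error of a fine-tuned NQS across a transition uniformly in the system size.

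Here we ask: *can one pretraining run guarantee accurate ground states over a whole phase diagram, and how many parameters must then be fine-tuned?* We show that it can, with a single parameter. The relative error left beyond that of the pretraining vanishes as $1/N$, or at worst as $(\log N)/N$.

The idea of preparing one broad distribution and reweighting it comes from multicanonical and histogram methods [10]. In variational Monte Carlo, weighted sampling has been used to improve the tails of a single ground state [11]. We instead change the target state. The proofs use the localization method of Lieb and Solovej [12] and the Legendre duality familiar from density-functional theory [13]. All results are analytical.

## II. METHODS

We consider $N$ spins $1/2$ with
$$
H(\lambda)=H+\lambda V,\qquad \lambda\in I=[-a,a],\tag{1}
$$
where $\lambda=0$ is the pretraining point. Both $H$ and $V$ are *local*: each term has bounded norm and acts on a bounded number of spins, and each spin enters a bounded number of terms. Constants $C,c>0$ depend only on these bounds and on $a$. States are normalized and range over the full Hilbert space.

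Let $E(\lambda)$ be the ground-state energy, and let $e_\lambda(\phi)=\langle H(\lambda)\rangle_\phi-E(\lambda)$ be the excess energy of a state $\phi$. Both are total energies, not energies per site. A bar denotes the uniform average over $I$.

The wave function has the form
$$
\Psi_w(\sigma)\propto F\big(q(\sigma);w\big)\,\Phi(\sigma).\tag{2}
$$
Here $\Phi$ is any NQS, for instance that of Ref. [2], and it never receives $\lambda$ as an input. The *marker* $q(\sigma)$ is an explicit function of the configuration. The filter $F\ge0$ depends on one parameter $w$. The procedure has two steps.

1. We *pretrain* $\Phi$ by minimizing
$$
\mathcal L(\Phi)=\langle H\rangle_\Phi-a\,\mathbb E\Big[\operatorname{sgn}\big(q(\sigma)-q(\sigma')\big)\operatorname{Re}V_{\rm loc}(\sigma)\Big].\tag{3}
$$
The configurations $\sigma,\sigma'$ are drawn independently from $|\Phi|^2$, $V_{\rm loc}=(V\Phi)/\Phi$, and $\operatorname{sgn}0=0$.

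2. We freeze $\Phi$ and *fine-tune* $w$ at each coupling. The resulting error is $\Delta(\lambda)=\inf_w e_\lambda(\Psi_w)$.

The second term in Eq. (3) assigns each configuration an effective coupling in $I$, according to the rank of its marker among the samples. Different regions of configuration space then learn different parts of the phase diagram, and the filter selects one region. Setting $a=0$ in Eq. (3) gives the loss of Ref. [2].

Our bounds hold for *every* $\Phi$. They are expressed through the pretraining error
$$
\delta=\mathcal L(\Phi)-\inf\mathcal L,\tag{4}
$$
where the infimum is over all wave functions. Thus $\delta$ includes both limited expressivity and imperfect optimization.

The function $E$ is always concave. Some results use a quantitative version of this property:
$$
E(\lambda)+\tfrac12\chi\lambda^2\ \text{ is concave on } I,\qquad\chi>0.\tag{S}
$$
This is a lower bound on the susceptibility $-E''$. Divergences and level crossings are allowed.

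We bound the mean error $\overline\Delta$, which is also the quantity minimized in Ref. [4]. Since $\Delta$ is nonnegative and $2\|V\|$-Lipschitz, the mean controls every coupling:
$$
\max_I\Delta\le\max\Big\{2\overline\Delta,\ \big(8a\|V\|\,\overline\Delta\big)^{1/2}\Big\}.\tag{5}
$$
It also controls observables. Let $E_t$ be the ground-state energy of $H(\lambda)+tO$. For $t>0$, the variational principle places $\langle O\rangle_\phi$ between $[E_t-E_0-e_\lambda(\phi)]/t$ and $[E_0-E_{-t}+e_\lambda(\phi)]/t$. An error $o(N)$ therefore gives the exact limiting density of $O$ wherever the limiting energy density is differentiable in $t$.

## III. RESULTS

### A. The quantum Ising model

Suppose first that $V$ is diagonal in the computational basis, and take $q=V$. The loss and the filter are
$$
\mathcal L(\Phi)=\langle H\rangle_\Phi-\frac a2\,\mathbb E\,|V(\sigma)-V(\sigma')|,\qquad F=e^{-(V-w)^2/4W^2}.\tag{6}
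$$
The gradient of $\mathcal L$ is the usual one, with the local energy shifted by $-a\,\mathbb E_{\sigma'}|V(\sigma)-V(\sigma')|$. This shift is estimated by sorting the batch and needs no further evaluation of the network. Changing $w$ multiplies the state by a Gutzwiller-type factor [14], $\exp(\text{const}\times V)$.

**Theorem 1.** *Let $V$ be diagonal, assume (S), and let $K\ge\|[V,[V,H]]\|$. Set $W^2=\sqrt{K\chi}/4$. Then every $\Phi$ satisfies*
$$
\overline\Delta\le2\delta+53\sqrt{K/\chi}.\tag{7}
$$
*If the off-diagonal elements of $H$ are nonpositive, then 53 can be replaced by 2.*

The proof is in Appendix B. It also gives $w$ explicitly, as a quantile of the smoothed histogram of $V$, so no optimization is needed to reach the bound.

Locality gives $K\le CN$. The last term of Eq. (7) is therefore independent of $N$ whenever $\chi\ge cN$. In Appendix C we prove this condition for
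$$
H(\lambda)=-\sum_iX_i-J\sum_{\langle i,j\rangle}Z_iZ_j,\qquad J=J_0+\lambda,\tag{8}
$$
on any bounded-degree graph without isolated sites. Here $X,Y,Z$ are Pauli matrices. The result thus covers every dimension, both signs of $J$, and the critical point.

For example, take the periodic chain with even $N\ge4$, $J_0=1$ and $a=3/2$. This interval contains all the fields studied in Ref. [2]. We obtain
$$
\overline\Delta\le2\delta+50.\tag{9}
$$
The mean relative error is then at most $(2\delta+50)/N$.

Without the new term in the loss, no bound of this kind holds, however large the output layer.

**Proposition 1.** *For the Ising chain there is a feature map $z(\sigma)$ with two properties. With the output layer of Ref. [2], it has total energy error $O(N^{-1/2})$ at the critical point. At each fixed $J\in(0,1)$, every wave function that depends on $\sigma$ only through $z(\sigma)$ has error at least $c_JN$ for large $N$, with $c_J>0$.*

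The proof is in Appendix E. It follows that the transfer observed in Ref. [2] cannot be explained by accuracy at the critical point alone.

### B. The $J_1$-$J_2$ Heisenberg model

We next treat a nondiagonal coupling, and we also make the additional error arbitrarily small. Let $H$ be SU(2) invariant, and set
$$
V=\sum_{i<j}J_{ij}\,\boldsymbol S_i\cdot\boldsymbol S_j,\qquad Q=3\sum_{i<j}J_{ij}S^z_iS^z_j.\tag{10}
$$
This includes the $J_1$-$J_2$ model in any dimension, with $V$ the sum over second neighbors. For diagonal $V$ we simply set $Q=V$.

Let $b$ bound the change of $Q$ produced by one term of $H$ or $V$. Given a spacing $h$ and an integer $m\ge2$, define the overlapping cells
$$
\mathcal C_k=\{\sigma:\ |Q(\sigma)-kh|<(mh-b)/2\},\qquad k\in\mathbb Z.\tag{11}
$$
The network now has $m$ outputs $\Phi_r(\sigma)$. Output $r$ is set to zero outside the cells with $k\equiv r\pmod m$, which are disjoint. The infimum in Eq. (4) is over states with this mask.

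In Eq. (3) we sample pairs $(\sigma,r)$ from $|\Phi_r(\sigma)|^2$, with $H$ and $V$ acting on $\sigma$. The marker is the index $k$ of the cell. Fine-tuning chooses one integer:
$$
\Psi_k(\sigma)\propto\mathbf 1_{\mathcal C_k}(\sigma)\,\Phi_{k\bmod m}(\sigma).\tag{12}
$$

**Theorem 2.** *Let $V$ be diagonal, or let $H$ and $V$ be as in Eq. (10). Assume (S). There is a constant $C_1$ such that, for $h=C_1\sqrt{N/m}$, every $\Phi$ satisfies*
$$
\overline\Delta\le\delta+\frac Cm\Big(1+\frac N\chi\Big).\tag{13}
$$

The proof is in Appendix D. When $\chi\ge cN$, an additional total error $\epsilon$ requires only $O(1/\epsilon)$ outputs at every system size. For the Ising model this is unconditional. For the $J_1$-$J_2$ model we have not proved $\chi\ge cN$, and it remains a hypothesis. Theorem 3 below does not need it.

It is useful to compare Eq. (13) with a linear combination of $m$ frozen states, as used in eigenvector continuation. The following bound makes rigorous a loss of accuracy observed for independent spins in Ref. [9]. It is proved in Appendix E.

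**Proposition 2.** *For $H(\lambda)=-\sum_i(X_i+\lambda Z_i)$ and $a=1$, the best states in any $m$-dimensional subspace have mean error at least $N/(512m^2)-1$.*

On this model, a fixed total error requires of order $\sqrt N$ states in a linear method. Theorem 2 reaches it with a number of outputs independent of $N$.

### C. Arbitrary local Hamiltonians

Finally, we drop all assumptions except locality. Choose $n=\lceil\frac12\log_2N\rceil$ of the spins, and let $q(\sigma)$ be the integer that they encode in binary. The network has one output, and fine-tuning fixes these spins: $\Psi_k\propto\mathbf 1_{q=k}\Phi$.

**Theorem 3.** *For all local $H$ and $V$, every $\Phi$ satisfies*
$$
\overline\Delta\le\delta+C(1+\ln N).\tag{14}
$$
*Conversely, let $H(\lambda)=-\sum_i(X_i+\lambda Y_i)$ and $a=1$. For any fixed $\Phi$, states obtained by multiplying $\Phi$ by arbitrary nonnegative functions of $\sigma$ and $\lambda$ have mean error at least $\frac14\ln N-C$.*

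The two parts are proved in Appendices D and E. In particular, the $J_1$-$J_2$ model on the chain and on the square lattice can be fine-tuned with one parameter and an additional error $O(\log N/N)$ per site. This holds whatever the nature of its intermediate phases.

## IV. CONCLUSIONS

A rank-dependent term in the pretraining loss makes the transfer of an NQS across a phase diagram a consequence of successful pretraining. The retrained layer shrinks to one parameter, and the pretraining point need not lie near a transition.

Three limitations remain. We do not show that a given architecture and optimizer reach small $\delta$, and the frozen network must represent a broader state than a single ground state. We do not analyze Monte Carlo errors. Our constants are also conservative: at $N=100$, Eq. (9) is far weaker than the accuracies measured in Refs. [2,4], so we claim no improved benchmark energy. Numerical tests of Eq. (3), and its extension to several couplings, are natural next steps.

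## APPENDIX A: LOCALIZATION, CONVEXITY AND RANKS

Let $A$ be Hermitian and let $g$ be real, with $\int g^2=1$ and $\omega^2=\int g'^2<\infty$. *Measuring $A$ with window $g$* means drawing $y$ with density $\|g(A-y)\phi\|^2$ and replacing $\phi$ by the normalized state $g(A-y)\phi$. We use two windows:

- The Gaussian window $g\propto e^{-x^2/4W^2}$ has $\omega^2=1/(4W^2)$.
- The cosine window $g=R^{-1/2}\cos(\pi x/2R)\,\mathbf 1_{|x|<R}$ has $\omega^2=\pi^2/(4R^2)$.

The first lemma is a form of the standard localization formula [12].

**Lemma 1.** *Averaged over $y$, the measurement acts as $e^{-isA}$ with a random $s$ of mean zero and variance $\omega^2$. It changes the mean of any observable $O$ by at most $\frac12\omega^2\|[A,[A,O]]\|$.*

*Proof.* In the eigenbasis of $A$, the element $(\alpha,\beta)$ of the density matrix is multiplied by
$$
\int g(\alpha-y)g(\beta-y)\,dy=\int|\hat g(s)|^2e^{-is(\alpha-\beta)}ds.
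$$
Here $|\hat g|^2$ is an even probability density with variance $\omega^2$. Expand $e^{isA}Oe^{-isA}$ in $s$. The linear term averages to zero, and the remainder has norm at most $\frac12s^2\|[A,[A,O]]\|$. ∎

Under (S), let $\lambda^*(v)$ be the unique maximizer of $E(\lambda)-\lambda v$ on $I$.

**Lemma 2.** *Let $\phi,\phi'$ have $\langle V\rangle=v,v'$, with $e_\lambda(\phi)\le\epsilon$ and $e_{\lambda'}(\phi')\le\epsilon$.*

*(a) $e_\lambda(\phi')\le2\epsilon+(\lambda-\lambda')(v'-v)$.*

*(b) Under (S), $\lambda^*$ is $1/\chi$-Lipschitz, and $e_\lambda(\phi)\ge\frac\chi2[\lambda-\lambda^*(v)]^2$.*

*(c) Under (S), $|v-v'|\le h$ implies $e_\lambda(\phi')\le4\epsilon+2h^2/\chi$.*

*Proof.* (a) This follows from $e_{\lambda'}(\phi)\ge0$ and the identity
$$
e_\lambda(\phi')+e_{\lambda'}(\phi)=e_\lambda(\phi)+e_{\lambda'}(\phi')+(\lambda-\lambda')(v'-v).
$$

(b) The variational principle at $\lambda^*=\lambda^*(v)$, followed by (S), gives
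$$
e_\lambda(\phi)\ge[E(\lambda^*)-\lambda^*v]-[E(\lambda)-\lambda v]\ge\tfrac\chi2(\lambda-\lambda^*)^2.
$$
The second inequality holds for all real $v$. Apply it with $\lambda=\lambda^*(v')$, exchange $v$ and $v'$, and add. This gives $\chi|\lambda^*(v)-\lambda^*(v')|\le|v-v'|$.

(c) By (b), $|\lambda-\lambda'|\le2\sqrt{2\epsilon/\chi}+h/\chi$. Insert this in (a) and use $2h\sqrt{2\epsilon/\chi}\le2\epsilon+h^2/\chi$. ∎

**Lemma 3.** *Let $\lambda$ be uniform on $I$, let $x$ be integrable and jointly distributed with $\lambda$, and let $x'$ be an independent copy of $x$. Then $\mathbb E[\lambda x]\ge-\frac a2\mathbb E|x-x'|$. Equality holds if $x$ is a nonincreasing function of $\lambda$.*

*Proof.* By the rearrangement inequality, the nonincreasing coupling minimizes $\mathbb E[\lambda x]$. In terms of the quantile function $x(u)$, the minimum is $-a\int_0^1(2u-1)x(u)\,du$. This integral equals $\frac12\mathbb E|x-x'|$. ∎

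## APPENDIX B: FINE-TUNING WITH A GAUSSIAN FILTER

We prove Theorem 1 by bounding first $\overline\Delta$ in terms of the loss, and then the minimum of the loss.

*From the loss to the fine-tuned energy.* Measure $V$ in $\Phi$ with the Gaussian window. The outcome is distributed as $y=V(\sigma)+W\xi$, where $\sigma\sim|\Phi|^2$ and $\xi$ is an independent standard normal variable. The resulting state is $\Psi_y$, and its mean of $V$ is $v(y)=\mathbb E[V|y]$.

Let $P$ be the distribution function of $y$. We use $\Psi_y$ at the coupling $\lambda(y)=a[1-2P(y)]$, which is uniform on $I$. Hence
$$
\overline\Delta\le\mathcal E:=\mathbb E\,e_{\lambda(y)}(\Psi_y).
$$
By Lemma 1,
$$
\mathcal E\le\langle H\rangle_\Phi+\frac K{8W^2}+\mathbb E[\lambda(y)y]-W\,\mathbb E[\lambda(y)\xi]-\overline E.\tag{B1}
$$
Lemma 3 and Jensen's inequality give
$$
\mathbb E[\lambda(y)y]=-\tfrac a2\,\mathbb E|y-y'|\le-\tfrac a2\,\mathbb E|V(\sigma)-V(\sigma')|.
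$$

For the remaining term, write $\|\cdot\|_2$ for the root mean square. Lemma 2(b) gives $\|\lambda(y)-\lambda^*(v(y))\|_2\le\sqrt{2\mathcal E/\chi}$. The conditional mean is the best estimator of $V$, so $\|v(y)-V\|_2\le\|y-V\|_2=W$. Therefore $\|\lambda^*(v(y))-\lambda^*(V)\|_2\le W/\chi$. Since $\lambda^*(V)$ is independent of $\xi$,
$$
-W\,\mathbb E[\lambda(y)\xi]\le W\|\lambda(y)-\lambda^*(V)\|_2\le W\sqrt{\frac{2\mathcal E}\chi}+\frac{W^2}\chi\le\frac{\mathcal E}2+\frac{2W^2}\chi.
$$
Substituting in Eq. (B1) and using $W^2=\sqrt{K\chi}/4$, we find
$$
\overline\Delta\le2[\mathcal L(\Phi)-\overline E]+2\sqrt{K/\chi}.\tag{B2}
$$

*The minimum of the loss, without signs.* Suppose that the off-diagonal elements of $H$ are nonpositive. Choose ground states $\psi_\lambda$ measurably, and put $\Phi_0(\sigma)=\big(\overline{|\psi_\lambda(\sigma)|^2}\big)^{1/2}$. The Cauchy–Schwarz inequality, applied to each off-diagonal term, gives $\langle H\rangle_{\Phi_0}\le\overline{\langle H\rangle_{\psi_\lambda}}$. By Lemma 3, the second term of the loss is at most $\overline{\lambda\langle V\rangle_{\psi_\lambda}}$. Thus $\inf\mathcal L\le\overline E$, and Eq. (B2) gives the constant 2.

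*The minimum of the loss in general.* Measure $V$ in $\psi_\lambda$ with the cosine window. By Lemma 1, some outcome $y_\lambda$ gives a state $\phi_\lambda$ that is supported on $|V-y_\lambda|<R$ and has excess energy at most $\epsilon=\pi^2K/(8R^2)$.

Choose a maximal $2R$-separated subset $\{y_j\}$ of these outcomes. It is finite, and the corresponding states $\phi_j$ have disjoint supports. For each $\lambda$, some $\phi_j$ has a mean of $V$ within $4R$ of that of $\phi_\lambda$. Lemma 2(c), with the optimal $R$, then gives
$$
\min_je_\lambda(\phi_j)\le\frac{\pi^2K}{2R^2}+\frac{32R^2}\chi=8\pi\sqrt{K/\chi}.
$$

Let $j(\lambda)$ be the first minimizing index, and let $p_j$ be the fraction of $I$ on which it equals $j$. Set $\Phi_0=\sum_js_j\sqrt{p_j}\,\phi_j$ with $s_j=\pm1$. The distribution $|\Phi_0|^2$ does not depend on the signs. Averaging over them shows that some choice has $\langle H\rangle_{\Phi_0}\le\sum_jp_j\langle H\rangle_{\phi_j}$. Lemma 3 then yields
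$$
\mathcal L(\Phi_0)\le\overline{\langle H(\lambda)\rangle_{\phi_{j(\lambda)}}}\le\overline E+8\pi\sqrt{K/\chi}.
$$
Since $2+16\pi<53$, Eq. (7) follows. ∎

## APPENDIX C: SUSCEPTIBILITY OF THE ISING MODEL

The ground state $\psi$ of Eq. (8) is unique and positive. Let $\sigma^i$ be $\sigma$ with spin $i$ flipped, let $U(\sigma)$ be the diagonal energy, and let $d$ be the maximal degree.

Fix $i$, and choose $\sigma$ to maximize $r(\sigma)=\psi(\sigma^i)/\psi(\sigma)$. Call the maximum $r_*\ge1$. Equating the local energies at $\sigma$ and $\sigma^i$ gives
$$
U(\sigma)-U(\sigma^i)=r_*-\frac1{r_*}+\sum_{j\ne i}\frac{\psi(\sigma^j)}{\psi(\sigma)}\Big[1-\frac{r(\sigma^j)}{r_*}\Big]\ge r_*-1.
$$
All single-flip ratios therefore lie in $[1/\kappa,\kappa]$, with $\kappa=1+2|J|d$.

Define $\mu_p=\sum_{l>0}|\langle l|V|\psi\rangle|^2(E_l-E)^p$, where the sum runs over excited states. Perturbation theory and the Cauchy–Schwarz inequality give
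$$
-E''=2\mu_{-1}\ge2\mu_1^2/\mu_3.
$$
With $B=i[H,V]$ and $f_i=\sum_{j\sim i}Z_j$, the usual sum rules read
$$
\mu_3=\tfrac12\langle[B,[H(\lambda),B]]\rangle\le CN,\qquad\mu_1=\tfrac12\langle[V,[H,V]]\rangle=2\sum_i\langle X_if_i^2\rangle.
$$
The ratio bound gives $\langle X_if_i^2\rangle\ge\langle f_i^2\rangle/\kappa$. Now pair the configurations by flipping one fixed neighbor of $i$. Within a pair, the values of $f_i$ differ by 2, so their squares sum to at least 2. Each member has conditional probability at least $1/(1+\kappa^2)$. Hence $\langle f_i^2\rangle\ge2/(1+\kappa^2)$, and $-E''\ge cN$.

For the chain, $[V,[V,X_i]]=4f_i^2X_i$ allows $K=16N$. The exact energy [15] is $E=-\sum_k(1+J^2-2J\cos k)^{1/2}$, with $k=(2l+1)\pi/N$ and $l=0,\dots,N-1$. For even $N\ge4$ we have $\sum_k\sin^2k=N/2$ and $\sum_k\sin^2k\cos k=0$. Jensen's inequality then gives
$$
-E''=\sum_k\frac{\sin^2k}{(1+J^2-2J\cos k)^{3/2}}\ge\frac N{2(1+J^2)^{3/2}}.
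$$
For $|J|\le5/2$ we may thus take $K/\chi=32(29/4)^{3/2}<625$. This proves Eq. (9).

## APPENDIX D: FINE-TUNING WITH DISJOINT SECTORS

Suppose that neither $H$ nor $V$ connects different values of the marker. Let $p_k$ be the probability that $q=k$, and let $\Psi_k$ be the normalized component of $\Phi$ in that sector. Equation (3) becomes
$$
\mathcal L=\sum_kp_k\langle H(\Lambda_k)\rangle_{\Psi_k},\qquad\Lambda_k=a\Big(\sum_{j>k}p_j-\sum_{j<k}p_j\Big).
$$
Divide $I$ into intervals $I_k$ of length $2ap_k$, ordered from right to left. The midpoint of $I_k$ is $\Lambda_k$. Writing $k(\lambda)=k$ on $I_k$, we obtain
$$
\mathcal L(\Phi)-\overline E=\overline{e_\lambda(\Psi_{k(\lambda)})}\ge\overline\Delta.\tag{D1}
$$
It remains to construct states with small loss.

**Lemma 4.** *In both cases of Theorem 2, there is a constant $C_0$ with the following property. For every $\lambda$ and $R\ge\sqrt N$, some state $\phi$ has $e_\lambda(\phi)\le C_0N/R^2$ and is supported on $|Q-\langle V\rangle_\phi|<C_0R$.*

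*Proof.* For diagonal $V$, use the state $\phi_\lambda$ of Appendix B. In the Heisenberg case, define
$$
Q^{\alpha\beta}=\tfrac32\sum_{i<j}J_{ij}\big(S_i^\alpha S_j^\beta+S_i^\beta S_j^\alpha\big),
$$
so that $Q^{zz}=Q$ and $\sum_\alpha Q^{\alpha\alpha}=3V$. Starting from a ground state, measure the six independent components in turn with the cosine window. Call the outcomes $t^{\alpha\beta}$. By Lemma 1, the mean excess energy is at most $CN/R^2$.

Just after a component $A$ is measured with outcome $t$, we have $\|(A-t)\phi\|\le R$. On average, a later measurement of $A'$ acts as $e^{-isA'}$. This increases the norm by at most $|s|\,\|[A,A']\|\le C|s|N$. By Minkowski's inequality, the final root mean square of the norm is at most $R+CN/R\le CR$. The nonnegative quantity
$$
\frac{R^2}N\,e_\lambda(\phi)+\frac1{R^2}\sum_{\alpha,\beta}\|(Q^{\alpha\beta}-t^{\alpha\beta})\phi\|^2
$$
therefore has mean at most $C$. Fix outcomes for which it is at most $C$.

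The number $t_0=\frac13\sum_\alpha t^{\alpha\alpha}$ lies between the extreme eigenvalues of the real symmetric matrix $(t^{\alpha\beta})$. Hence $\sum u_\alpha u_\beta t^{\alpha\beta}=t_0$ for some unit vector $\boldsymbol u$. Rotate all spins so that $\boldsymbol u$ becomes the $z$ axis. This leaves $H$ and $V$ unchanged, and the rotated state satisfies
$$
\|(Q-t_0)\phi\|+\|(V-t_0)\phi\|\le CR.
$$

Finally, measure $Q$ once more with the cosine window, with outcome $y$. By the same estimates, $(y-t_0)^2$ and $\|(V-t_0)\phi\|^2$ have means at most $CR^2$, and the excess energy has mean at most $CN/R^2$. Some outcome satisfies all three bounds with a larger $C$. The resulting state is supported on $|Q-y|<R$ and has $|\langle V\rangle-y|\le CR$. ∎

*Proof of Theorem 2.* Cells belonging to the same output are separated by more than $b$, so Eq. (D1) applies. Take $R=\sqrt{mN}$ and $C_1=4C_0+2b$. Then $(m-1)h\ge2C_0R+b$.

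For each $\lambda$, take the state of Lemma 4 and the integer $k$ with $\langle V\rangle-kh\in[-h/2,h/2)$. By the preceding inequality, the state is supported in $\mathcal C_k$. Keep one representative $\phi_k$ for each integer that occurs. Lemma 2(c) gives, for every $\lambda$,
$$
\min_ke_\lambda(\phi_k)\le\frac{4C_0}m+\frac{2C_1^2N}{m\chi}.\tag{D2}
$$
The slopes $\langle V\rangle_{\phi_k}$ increase with $k$, so the minimizing index is nonincreasing in $\lambda$. Let $p_k$ be the fraction of $I$ on which it equals $k$, and set $\Phi_r=\sum_{k\equiv r}\sqrt{p_k}\,\phi_k$. For this state, $k(\lambda)$ in Eq. (D1) is the minimizing index. Hence $\inf\mathcal L-\overline E$ is at most the right side of Eq. (D2). Applying Eq. (D1) to an arbitrary $\Phi$ gives Eq. (13). ∎

*Proof of Eq. (14).* Delete all terms of $H$ and $V$ that touch the $n$ marked spins, and denote the new quantities by primes. Every energy expectation, the ground-state energy and the loss change by at most $D=Cn$. The primed operators conserve $q$, so Eq. (D1) gives
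$$
\overline\Delta\le\mathcal L'(\Phi)-\overline{E'}+2D\le\delta+4D+\inf\mathcal L'-\overline{E'}.
$$
Take $p_k=2^{-n}$. In sector $k$, put the unmarked spins in a ground state of $H'(\Lambda_k)$. By Lemma 2(a) with $\epsilon=0$, the ground-state mean of $V'$ is monotone in $\lambda$. The same lemma bounds the excess energy on $I_k$ by $a2^{-n}$ times the variation of this mean on $I_k$. These variations sum to at most $2\|V'\|$. Therefore
$$
\inf\mathcal L'-\overline{E'}\le2a\|V'\|\,4^{-n}\le C.\qquad∎
$$

## APPENDIX E: LOWER BOUNDS

*Proof of Proposition 1.* Measure $V$ in the critical ground state with the cosine window and $R=N^{3/4}$. Some outcome $y_0$ gives a state $\Phi\ge0$ with excess energy $O(N^{-1/2})$, supported on $|V-y_0|<R$. Set $z=\arccos\Phi$. Then $\Phi=\cosh(iz)$, which is one complex hidden unit of the output layer of Ref. [2].

Any function $\Psi$ of $z$ is constant on $|V-y_0|\ge R$. Measure $V$ in $\Psi$ with the same window. This changes the mean energy by $o(1)$, so it suffices to show that every outcome $y$ gives an extensive excess energy.

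If $|y-y_0|<2R$, the mean $v$ of $V$ is within $4R$ of $\langle V\rangle_\Phi$. Lemma 2(b) gives $\lambda^*(v)=o(1)$. The excess energy is then at least $\frac\chi2[1-J-o(1)]^2$, with $\chi\ge cN$.

Otherwise, the state is a function of $V$ alone. It is then symmetric under permutations of the bond variables $\tau_i^z=Z_iZ_{i+1}$, on which $X_i$ acts as $\tau^x_{i-1}\tau^x_i$. Let $u=\langle\tau_i^z\rangle$. The inequality $(\sum\tau^x_i)^2+(\sum\tau^z_i)^2\le N(N+2)$ gives $\langle\tau^x_{i-1}\tau^x_i\rangle\le1-u^2+O(1/N)$. The energy per site is thus at least $-1-J^2/4-o(1)$. The exact limit is
$$
-\frac1{2\pi}\int_0^{2\pi}|1-Je^{ik}|\,dk=-\sum_{l\ge0}\binom{1/2}{l}^2J^{2l}\le-1-\frac{J^2}4-\frac{J^4}{64}.
$$
The excess energy is again extensive. ∎

*Proof of Proposition 2.* Let $\hat n$ count the spins flipped relative to the product ground state, so that $e_\lambda\ge2\langle\hat n\rangle$. Let $T^\pm$ be the sums of the operators that create and remove these flips. The ground-state mean of $V$ is $v(\lambda)=-N\lambda/\sqrt{1+\lambda^2}$, and $V-v(\lambda)$ is a combination of $2\hat n$, $T^+$ and $T^-$ with coefficients of modulus at most 1.

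We have $\hat n^2\le N\hat n$, $\|T^-\phi\|^2\le N\langle\hat n\rangle$ and $[T^-,T^+]=N-2\hat n$. It follows that
$$
\|(V-v(\lambda))\phi\|^2\le16N(\langle\hat n\rangle+1).
$$
For $\phi$ in the subspace, the left side is at least the squared distance from $v(\lambda)$ to the $m$ eigenvalues of $V$ compressed to that subspace. Since $|dv/d\lambda|\ge N/\sqrt8$, this distance is at least $N/(2\sqrt8\,m)$ on at least half of $I$. There $\langle\hat n\rangle\ge N/(512m^2)-1$. Averaging gives the claim. ∎

*Proof of the lower bound in Theorem 3.* Write the reweighted state as $\Psi=\sqrt p\,e^{i\varphi}$, where the phase $\varphi(\sigma)$ does not depend on $\lambda$. With $\theta=\arctan\lambda$,
$$
2e_\lambda(\Psi)=\sqrt{1+\lambda^2}\,\sum_{i,\sigma}\big|\Psi(\sigma)-e^{-i\sigma_i\theta}\Psi(\sigma^i)\big|^2.\tag{E1}
$$
We bound each term from below in two ways.

First, it is at least $[\sqrt{p(\sigma)}-\sqrt{p(\sigma^i)}]^2$. Let $\nu$ be the uniform distribution. Gross's logarithmic Sobolev inequality [16] states that
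$$
D(p\|\nu)\le\tfrac12\sum_{i,\sigma}\Big[\sqrt{p(\sigma)}-\sqrt{p(\sigma^i)}\Big]^2,
$$
where $D(p\|\nu)$ is the relative entropy. Hence $D(p\|\nu)\le e_\lambda$.

Second, each term is at least $p(\sigma)\sin^2(\theta-\alpha_i)$, with $\alpha_i=\sigma_i[\varphi(\sigma^i)-\varphi(\sigma)]$. Thus $S=\sum_i\sin^2(\theta-\alpha_i)$ satisfies $\mathbb E_pS\le2e_\lambda$.

The Gibbs variational principle combines the two bounds:
$$
2e_\lambda\ge D(p\|\nu)+\tfrac12\mathbb E_pS\ge-\ln\mathbb E_\nu\,e^{-S/2}.\tag{E2}
$$
For fixed $\sigma$, we have $S=N/2-(\rho/2)\cos(2\theta-\beta)$ for some $\beta$ and $0\le\rho\le N$. Since $d\lambda\le2\,d\theta$ on $I$,
$$
\overline{e^{-S/2}}\le\int_0^\pi e^{-S/2}\,d\theta=\pi e^{-N/4}\,\mathrm I_0(\rho/4)\le CN^{-1/2},
$$
where $\mathrm I_0$ is the modified Bessel function. Averaging Eq. (E2) over $\lambda$ and using Jensen's inequality gives $\overline{e_\lambda}\ge\frac14\ln N-C$. ∎
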